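\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\one{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Magic rectangles with three rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Mermin--Peres magic square has a three-row analogue
modulo $d$ if and only if $d$ is squarefree, and we determine all moduli
which occur with at most six columns.
\end{abstract}

\maketitle

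\section{Introduction}

Let $d\geq 2$ and put $\omega_d=e^{2\pi i/d}$. An
{\it $m\times n$ magic rectangle modulo $d$} is an $m\times n$ array of
unitary operators on a nonzero Hilbert space such that:
\begin{enumerate}
\item every entry $x$ satisfies $x^d=1$;
\item entries in a common row or column commute;
\item the product of the last row is $\omega_d$, and the product of
every other row and of every column is $1$.
\end{enumerate}
The entries cannot all commute, since their total product would be $1$
by columns and $\omega_d$ by rows. So a magic rectangle is an operator
solution of an inconsistent linear system over $\Z/d$. It gives a perfect
entangled strategy for a game with no perfect classical
strategy \cite{CM,CLS,QW}.

The classical example is the $3\times 3$ square modulo $2$ of Mermin and
Peres \cite{Mer,Per}. Other moduli have proved much harder.
Qassim and Wallman \cite{QW} showed that there is no such square for
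$d>2$. Slofstra and Zhang \cite{SZ} showed that magic rectangles exist
for every $d$ once $m,n\geq 4$, on a Hilbert space which may be
infinite-dimensional. With at most two rows all entries commute, so there
are none. This leaves the case of three rows.

\begin{question}\label{q}
For which $d$ is there a magic rectangle modulo $d$ with three rows?
Can it be taken finite-dimensional?
\end{question}

\begin{theorem}\label{main}
A magic rectangle modulo $d$ with three rows exists if and only if $d$ is
squarefree. If $d$ is squarefree with largest prime factor $p$, there is a
finite-dimensional one of size $3\times(2p-1)$. Its entries are monomial
matrices which generate a metabelian group.
\end{theorem}

Thus no number of columns suffices modulo $4$ or $9$, even in infinite
dimension. The number $2p-1$ is optimal in the following two situations.

\begin{theorem}\label{sharp}
Consider a $3\times n$ magic rectangle modulo $d$, of any dimension.
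Suppose that $n\leq 6$, or that the entries generate a metabelian group.
Then $n\geq 2p-1$ for every prime $p\mid d$.
\end{theorem}

Hence for $n\leq 6$, a $3\times n$ magic rectangle modulo $d$ exists
exactly when $d$ divides the number $M_n$ below, and then it exists in
finite dimension.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
n&1&2&3&4&5&6\\ \hline
M_n&1&1&2&2&6&6\\ \hline
\end{array}
\]
Together with \cite{SZ}, this determines all possible sizes for many moduli.

\begin{corollary}\label{sizes}
Let $m\leq n$. If $d$ is not squarefree, an $m\times n$ magic rectangle
modulo $d$ exists if and only if $m\geq 4$. If $d\in\{3,6\}$, one exists
if and only if $m\geq 4$, or $m=3$ and $n\geq 5$.
\end{corollary}

For odd $d$, the first inconsistent linear systems with finite-dimensional
operator solutions were found recently by Ciardo \cite{Cia}, by Frembs
\cite{Fre}, and by van Dobben de Bruyn, van Dobben de Bruyn and Zeman
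\cite{DDZ}. The last of these papers is the closest to ours. It proves that
some such system exists for every $d$, and gives concrete analogues of the
magic square for small primes. We claim no priority for an individual small
example. Theorem \ref{main} gives one formula for all primes, with the least
possible number of rows, and shows that prime powers behave differently.

Magic rectangles are the case $G=K_{m,n}$ of a notion defined for every
connected graph $G$, see Definition \ref{def:magic}. Arkhipov \cite{Ark}
proved that $G$ is magic modulo $2$ if and only if it is not planar.
For every $d$, the graphs which are not magic are described by finitely many
excluded minors \cite{PRSS,SZ}, and \cite[Problem 3.9]{SZ} asks for these
minors. We do not find the full list, but we show that it is not the same
for all odd primes.

\begin{corollary}\label{minors}
\leavevmode
\begin{enumerate}
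\item The graph $K_{3,5}$ is an excluded minor modulo $3$. It is not magic
modulo any odd $d>3$.
\item For every prime $p$, the graph $K_{2p+1}$ is magic modulo $p$ in
finite dimension. The graph $K_n$ is magic modulo $3$ if and only if
$n\geq 7$.
\end{enumerate}
\end{corollary}

The existence results rest on the mod $p$ Albanese graph, which Engel,
de Gaay Fortman and Schreieder \cite{EGS1,EGS2} use to obstruct the integral
Hodge conjecture for abelian varieties. We show in Proposition
\ref{transfer} that whenever their obstruction is nonzero, it can be realized
by operators on the vertex set of that graph. Engel and Schreieder \cite{ES}
proved that it is nonzero for $K_{2p+1}$ and $K_{3,2p-1}$. For three rows we
write the operators down directly, using a symmetric polynomial from
\cite{ES}.

The nonexistence results come from the nilpotency of the groups generated by
a few columns. For Theorem \ref{sharp}, we cut the rectangle in half and
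apply the Lazard correspondence to each half. This does not treat arbitrary
rectangles with $7\leq n\leq 2p-2$, and we leave the following open.

\begin{question}
Does Theorem \ref{sharp} hold with no hypothesis on $n$ or on the group?
For instance, is there a $3\times 7$ magic rectangle modulo $5$?
\end{question}

\section{Graphs and their operator solutions}

\subsection{Incidence systems}
Let $G$ be a connected oriented graph without loops, with vertex set $V$ and
edge set $E$. Put $\epsilon(v,e)=1$ if $v$ is the head of $e$,
$\epsilon(v,e)=-1$ if $v$ is the tail, and $\epsilon(v,e)=0$ otherwise.

\begin{definition}\label{def:magic}
An {\it operator solution} of $G$ modulo $d$, with {\it charges}
$q\in(\Z/d)^V$, is a family of unitaries $(x_e)_{e\in E}$ on a nonzero Hilbert
space such that $x_e^d=1$, the operators of adjacent edges commute, and
\[
\prod_{e\in E}x_e^{\epsilon(v,e)}=\omega_d^{q_v}\qquad\text{for all }v\in V.
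\]
We call $G$ {\it magic modulo $d$} if it has an operator solution with
$\sum_v q_v=1$. An {\it excluded minor} is a magic graph with no magic proper
connected minor.
\end{definition}

Multiplying $x_e$ by $\omega_d$ moves one unit of charge along $e$. As $G$ is
connected, only the total charge matters. Reversing an edge amounts to
inverting its operator, so the orientation does not matter either.
In particular, $K_{m,n}$ is magic if and only if there is an $m\times n$ magic
rectangle.

\begin{lemma}\label{primes}
If $G$ is magic modulo $d$, it is magic modulo every prime $p\mid d$.
The converse holds when $d$ is squarefree.
\end{lemma}

\begin{proof}
Raising all operators to the power $k$ raises all vertex products to the power
$k$, because the factors of each product commute. Taking $k=d/p$ gives the first
statement. For the second, let $(x_{e,p})_e$ be a solution modulo $p$ of total
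charge $1$. Choose integers $k_p$ with $\sum_{p\mid d}k_p/p\equiv 1/d$ modulo
$\Z$, and take $x_e=\bigotimes_{p\mid d}x_{e,p}^{k_p}$.
\end{proof}

The next fact is needed only for the two corollaries. Its first part is a case
of the main theorem of \cite{SZ}. Its second part follows from the van Kampen
lemma in \cite[Sec.~2]{SZ}, by viewing the cover as a picture of phase $k$.

\begin{fact}\label{sz}
A graph of minimum degree at least $4$ and girth at least $4$ is magic modulo
every $d$. If $G$ is magic modulo $d$ and has a planar cover of degree $k$,
then $d\mid k$.
\end{fact}

\subsection{Operators on the Albanese graph}
Fix a prime $p$ and write $\omega=\omega_p$. Let $W=H^1(G,\F_p)$, and let
$e^*\in W$ be the class of the cochain dual to the edge $e$. Thus
\begin{equation}\label{cobound}
\sum_{e\in E}\epsilon(v,e)\,e^*=0\qquad\text{for all }v\in V.
\end{equation}
The {\it mod $p$ Albanese graph} of the graphic matroid $M(G)$ is the Cayley
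graph of $W$ with respect to the $e^*$. We recall the following notion from
\cite{EGS1,EGS2}, written in terms of the group algebra $\F_p[W]$.

\begin{definition}
An {\it $\F_p$-solution} of $M(G)$ is a family
$(\beta_e)_{e\in E}$ in $\F_p[W]$ with
\begin{equation}\label{sol}
\sum_{e\in E}\epsilon(v,e)\,([e^*]-[0])\,\beta_e=0
\qquad\text{for all }v\in V.
\end{equation}
Its {\it color profile} is the vector in $\F_p^E$ whose $e$-th entry is the sum
of the coefficients of $\beta_e$.
\end{definition}

\begin{proposition}\label{transfer}
Suppose that no $\F_p$-solution of $M(G)$ has color profile $(1,\dots,1)$.
Then $G$ is magic modulo $p$, with operators acting on $\C^W$.
\end{proposition}

\begin{proof}
Consider the linear map $\F_p[W]^E\to\F_p[W]^V\oplus\F_p^E$ given by the left
sides of \eqref{sol} and by the sums of coefficients. Its image does not contain
$(0,(1,\dots,1))$. Choose a linear functional which vanishes on the image but not
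on this vector. Write it as $((g_v)_v,(-\mu_e)_e)$, with functions
$g_v\colon W\to\F_p$ and scalars $\mu_e\in\F_p$. Then $\sum_e\mu_e\neq0$, and for
every edge $e$ from $u$ to $v$,
\begin{equation}\label{test}
(g_v-g_u)(w+e^*)-(g_v-g_u)(w)=\mu_e\qquad\text{for all }w\in W.
\end{equation}
So the $g_v$ are test functions in the sense of \cite[Sec.~2]{ES}.

On functions $\psi\colon W\to\C$, define $(T_e\psi)(w)=\psi(w+e^*)$, and let $F_v$
be multiplication by $\omega^{g_v}$. For an edge $e$ from $u$ to $v$, set
\[
x_e=F_v^{-1}T_eF_v=\omega^{\mu_e}F_u^{-1}T_eF_u .
\]
The second equality is \eqref{test}. Clearly $x_e^p=1$. Up to scalars, the
operators at a vertex $v$ are conjugates of translations by the same operator
$F_v$, so they commute. By \eqref{cobound}, they form an operator solution whose
charge at $v$ is minus the sum of the $\mu_e$ over the edges with tail $v$. The
total charge is $-\sum_e\mu_e\neq 0$. Raising all operators to a suitable power
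makes it $1$.
\end{proof}

\begin{theorem}[{\cite[Thms.~1.5 and 1.7]{ES}}]\label{es}
For $G=K_{2p+1}$ and for $G=K_{3,2p-1}$, every $\F_p$-solution of $M(G)$ has color
profile zero.
\end{theorem}

For $K_5$ and $K_7$, the hypothesis of Proposition \ref{transfer} was verified
earlier, in \cite{EGS1} and \cite{EGS2} respectively.

\subsection{An explicit rectangle}
For three rows we do not need Theorem \ref{es}. Let $n=2p-1$, let
$e_1,\dots,e_n$ be the standard basis of $\F_p^n$, and put $\one=\sum_i e_i$.
Denote by $\sigma_j$ the $j$-th elementary symmetric polynomial. Define functions
on $\F_p^n$ by
\[
f(z)=\sigma_p(z_1,\dots,z_n),\qquad
f_i(z)=f(z+e_i)-f(z)=\sigma_{p-1}(z_1,\dots,\widehat{z_i},\dots,z_n).
\]
The second identity below is taken from \cite[Sec.~3]{ES}.

\begin{lemma}\label{poly}
We have $\sum_i f_i=0$ and $f(z+\one)=f(z)+1$.
\end{lemma}

\begin{proof}
A squarefree monomial of degree $p-1$ omits exactly $p$ variables, so
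$\sum_if_i=p\,\sigma_{p-1}=0$. Expanding the products gives
\[
f(z+\one)=\sum_{j=0}^{p}\binom{2p-1-j}{p-1}\sigma_j(z).
\]
The binomial coefficient is $(p+1-j)(p+2-j)\cdots(2p-1-j)/(p-1)!$. Modulo $p$, it
is $0$ for $1\leq j\leq p-1$, and it is $1$ for $j=0$ and $j=p$.
\end{proof}

On functions $\psi\colon\F_p^n\to\C$, define
\[
(T_i\psi)(z)=\psi(z+e_i),\qquad (D_i\psi)(z)=\omega^{f_i(z)}\psi(z).
\]
Let $H$ be the fixed space of $T=T_1\cdots T_n$, that is, the space of functions on
$\F_p^n/\langle\one\rangle$. It has dimension $p^{2p-2}$.

\begin{proposition}\label{explicit}
The operators $T_i$ and $D_i$ preserve $H$, and on $H$ the array
\[
\begin{array}{|c|c|c|c|}
\hline
D_1^{-1}&D_2^{-1}&\cdots&D_n^{-1}\\ \hline
T_1^{-1}&T_2^{-1}&\cdots&T_n^{-1}\\ \hline
D_1T_1&D_2T_2&\cdots&D_nT_n\\ \hline
\end{array}
\]
is a magic rectangle modulo $p$.
\end{proposition}

\begin{proof}
Lemma \ref{poly} gives $f_i(z+\one)=f_i(z)$. So $D_i$ and $T_i$ commute with $T$
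and preserve $H$. Since $f_i$ does not involve $z_i$, the operators $D_i$ and $T_i$
commute. Hence each column consists of commuting operators of order dividing $p$,
with product $1$.

The first row is diagonal, and its product is $1$ because $\sum_if_i=0$. The second
row consists of translations, and its product is $T^{-1}$. For the third row, let
$F$ be multiplication by $\omega^{f}$ on all functions on $\F_p^n$. Then
$D_iT_i=F^{-1}T_iF$. So these operators commute, and their product is
$F^{-1}TF=\omega T$ by Lemma \ref{poly}. Finally, $T=1$ on $H$.
\end{proof}

\begin{example}
For $p=2$, this is a Mermin--Peres square of Pauli operators on two qubits. For
$p=3$ the $f_i$ are quadratic, and we get a $3\times5$ rectangle of Clifford
operators on four qutrits. It lies outside the scope of the nonexistence theorems
of \cite{QW,FOC}, which concern tensor products of one-qudit operators.
\end{example}

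\section{Groups generated by few columns}

We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{definition}
An {\it array} in a group is a finite family of triples $(a_i,b_i,c_i)$, called its
{\it columns}, with the following properties. The entries of each column commute
and satisfy $a_ib_ic_i=1$, and
$[a_i,a_j]=[b_i,b_j]=[c_i,c_j]=1$ for all $i,j$.
\end{definition}

No condition is imposed on the row products. So we may delete a column, invert the
three entries of a column, or exchange two rows, and still have an array.
Groups generated by arrays are related to Sidki's weak commutativity groups
\cite{Sid}, for which nilpotency statements of a similar kind are known. We prove
what we need directly.

\subsection{Two columns}

\begin{lemma}\label{two}
For $i\neq j$, we have $[a_i,b_j]=[a_j,b_i]$. This element $t_{ij}$ commutes with
columns $i$ and $j$. Hence two columns generate a nilpotent group of class at most
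$2$, and
\begin{equation}\label{bilinear}
[a_i^r,b_j^s]=t_{ij}^{rs}\qquad\text{for all }r,s\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
The subgroups $P=\langle a_i,b_j\rangle$ and $Q=\langle a_j,b_i\rangle$ commute
elementwise, because each generator of $P$ shares a row or a column with each
generator of $Q$. Therefore
\[
1=[c_i^{-1},c_j^{-1}]=[a_ib_i,\,b_ja_j]=[a_i,b_j]\,[b_i,a_j].
\]
So $[a_i,b_j]=[a_j,b_i]$ lies in $P\cap Q$, which is central in $PQ$. The remaining
statements follow.
\end{proof}

\subsection{Three columns}

\begin{lemma}\label{three}
An array with three columns, all of whose entries have odd order, generates a
nilpotent group of class at most $3$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the array. For $\{i,j,k\}=\{1,2,3\}$, put
$t_i=t_{jk}$ and $s_i=a_it_ia_i^{-1}$. By \eqref{bilinear}, each $t_i$ has odd
order. The identity $[xy,z]=x[y,z]x^{-1}[x,z]$ gives $[a_ia_j,b_k]=s_it_j$. Since
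$a_i$ and $a_j$ commute, we obtain
\begin{equation}\label{st}
s_it_j=s_jt_i.
\end{equation}

We first show that the $t_i$ commute. By \eqref{st}, we have
$s_j^{-1}s_i=t_it_j^{-1}$. Substituting this into
$(s_j^{-1}s_i)(s_i^{-1}s_k)(s_k^{-1}s_j)=1$ gives
\[
t_i\,t_j^{-1}\,t_k=t_k\,t_j^{-1}\,t_i.
\]
This relation also holds for the array obtained by inverting one column. By
\eqref{bilinear}, that operation inverts two of $t_1,t_2,t_3$ and fixes the third.
Taking the inverse of the relation changes all three exponents. Hence
\begin{equation}\label{reverse}
t_i^{\alpha}\,t_j^{\beta}\,t_k^{\gamma}=t_k^{\gamma}\,t_j^{\beta}\,t_i^{\alpha}
\qquad\text{for all }\alpha,\beta,\gamma\in\{\pm1\}.
\end{equation}
Let $u,v,w$ be the elements $t_1,t_2,t_3$ in any order, and let $x=u^{\pm1}$. Then
\eqref{reverse} gives $v(xw)=(wx)v$ and $v(wx)=(xw)v$. So $v^2$ commutes with $uw$
and with $u^{-1}w$, hence with $(uw)(u^{-1}w)^{-1}=u^2$. As $u$ and $v$ have odd
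order, they commute.

Now multiply \eqref{st} on the right by $t_i^{-1}t_j^{-1}$. This shows that
\[
\tau=s_it_i^{-1}=[a_i,t_i]
\]
does not depend on $i$. We claim that $\tau$ is central in $\Gamma$. Fix $j$ and
choose $i\neq j$. The element $a_j$ commutes with $a_i$ and $t_i$, hence with
$\tau$. Conjugation by $b_j$ fixes $t_i$ and sends $a_i$ to $a_it_k^{-1}$. It
therefore sends $\tau$ to $[a_it_k^{-1},t_i]$, which equals $\tau$ because $t_k$
commutes with $t_i$. This proves the claim.

Exchanging the first two rows replaces each $t_i$ by its inverse. So
$\tau'=[b_i,t_i^{-1}]$ is also independent of $i$ and central. In
$\Gamma/\langle\tau,\tau'\rangle$ the $t_i$ are central, and the further quotient
by the $t_i$ is abelian. Thus $\Gamma$ has class at most $3$.
\end{proof}

\subsection{Metabelian arrays}

\begin{lemma}\label{metab}
If an array with $k$ columns generates a metabelian group $\Gamma$, then $\Gamma$ is
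nilpotent of class at most $k$.
\end{lemma}

\begin{proof}
Let $L_i\subset[\Gamma,\Gamma]$ be the normal closure of the $t_{ij}$ with
$j\neq i$. The group $[\Gamma,\Gamma]$ is abelian, so $\Gamma$ acts on it through
its abelianization. Column $i$ fixes each $t_{ij}$ by Lemma \ref{two}, and hence
fixes all their conjugates. Thus $N_i=\langle a_i,b_i\rangle L_i$ is abelian. It is
normal, because $a_i$ and $b_i$ are central modulo $L_i$. So
$\Gamma=N_1\cdots N_k$ is a product of $k$ abelian normal subgroups. By Fitting's
theorem, a product of normal nilpotent subgroups has class at most the sum of their
classes.
\end{proof}

\section{Proof of the main results}

\subsection{Square factors}

\begin{proposition}\label{square}
If $p^2\mid d$ for some prime $p$, there is no magic rectangle modulo $d$ with three
rows.
\end{proposition}

\begin{proof}
Suppose that $(a_i,b_i,c_i)$ is one. Put $r=d/p$, so that $d\mid r^2$. For $i\neq j$,
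equation \eqref{bilinear} gives
\[
[a_i^r,b_j^r]=t_{ij}^{r^2}=[a_i^{r^2},b_j]=1.
\]
So the $a_i^r$ and $b_j^r$ generate an abelian group, which also contains the
$c_i^r$. The product of all these $r$-th powers is $1$ by columns. By rows it is
$\omega_d^r=\omega_p\neq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{square}, it is necessary that $d$ be squarefree. Assume that it
is, and let $p$ be its largest prime factor. For each prime $\ell\mid d$,
Proposition \ref{explicit} gives a $3\times(2\ell-1)$ magic rectangle modulo $\ell$.
Add columns of identity operators until it has $2p-1$ columns, and combine these
rectangles as in the proof of Lemma \ref{primes}. The result is a magic rectangle
modulo $d$, acting on the functions on a finite abelian group. Each entry is a
diagonal operator times a translation. Such operators are monomial and form a
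metabelian group.
\end{proof}

\subsection{Cutting the rectangle in half}
We use the following part of the Lazard correspondence, see \cite{Laz} or
\cite[Ch.~10]{Khu}.

\begin{fact}\label{lazard}
Every finite $p$-group of nilpotency class less than $p$ carries a second group law
$+$, which is abelian. This law is preserved by homomorphisms between such groups,
in particular by inclusions of subgroups. If $x$ and $y$ commute, then $x+y=xy$.
In particular, $-x=x^{-1}$.
\end{fact}

\begin{proposition}\label{halves}
The columns of a three-row magic rectangle modulo a prime $p$ cannot be partitioned
into two sets, each of which generates a nilpotent group of class less than $p$.
\end{proposition}

\begin{proof}
Suppose that $S_1,S_2$ is such a partition, and let $\Gamma_1,\Gamma_2$ be the groups
generated. Each is nilpotent and generated by finitely many elements of order
dividing $p$, so each is a finite $p$-group. For $\nu=1,2$, put
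\[
A_\nu=\prod_{i\in S_\nu}a_i,\qquad B_\nu=\prod_{i\in S_\nu}b_i,\qquad
C_\nu=\prod_{i\in S_\nu}c_i.
\]
By Fact \ref{lazard}, these products of commuting elements are also sums in
$\Gamma_\nu$. For the same reason, $a_i+b_i+c_i=0$ for $i\in S_\nu$. Summing over $i$
gives
\[
C_\nu=-(A_\nu+B_\nu)\qquad\text{in }\Gamma_\nu.
\]

The first two rows have product $1$, so $A_2=A_1^{-1}$ and $B_2=B_1^{-1}$. Thus
$\Delta=\langle A_1,B_1\rangle$ is a subgroup of both $\Gamma_1$ and $\Gamma_2$, and
both sums $A_\nu+B_\nu$ can be computed in $\Delta$. There we find
$C_1=-(A_1+B_1)$ and $C_2=A_1+B_1$. Hence $C_1C_2=1$. But $C_1C_2$ is the product of
the last row, which is $\omega_p$.
\end{proof}

\begin{remark}
The argument needs no information about the group generated by the whole rectangle.
The two halves are compared only along the subgroup $\Delta$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
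Let $p\mid d$ be prime. Raising all entries to the power $d/p$ preserves both
hypotheses, so we may assume $d=p$. Suppose that $n\leq 2p-2$. Partition the columns
into two sets of size at most $h=\lceil n/2\rceil$, and note that $h\leq p-1$.

We claim that each set generates a nilpotent group of class at most $h$. In the
metabelian case, this is Lemma \ref{metab}. If $n\leq 6$, then $h\leq 3$. The claim is
clear for sets with at most one column, and is Lemma \ref{two} for two columns. A set
with three columns can only occur when $p\geq5$, and then Lemma \ref{three} applies.
The claim contradicts Proposition \ref{halves}.
\end{proof}

\subsection{Sizes and excluded minors}

\begin{proof}[Proof of Corollary \ref{sizes}]
For $m\leq2$ all entries commute, so there is no magic rectangle. For $m\geq4$ there
is one, by Fact \ref{sz} applied to $K_{m,n}$. For $m=3$, use Theorems \ref{main}
and \ref{sharp}, and add columns of identity operators where necessary.
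\end{proof}

\begin{proof}[Proof of Corollary \ref{minors}]
A graph embedded in the projective plane has a planar double cover, namely its
preimage in the sphere. By Fact \ref{sz}, it is not magic modulo $3$.

Every proper minor of $K_{3,5}$ embeds in the projective plane \cite{GHW}, while
$K_{3,5}$ is magic modulo $3$ by Proposition \ref{explicit}. So it is an excluded
minor modulo $3$. By Theorems \ref{main} and \ref{sharp}, it is magic modulo $d$ only
if $d\mid 6$. This proves (1).

The first statement of (2) follows from Proposition \ref{transfer} and Theorem
\ref{es}. In particular $K_7$ is magic modulo $3$. So is $K_n$ for $n>7$, by
assigning the identity to the additional edges. For $n\leq6$, the graph $K_n$ embeds
in the projective plane, and hence is not magic modulo $3$.
\end{proof}

\begin{thebibliography}{PRSS}

\bibitem[Ark]{Ark} A.~Arkhipov,
{\it Extending and characterizing quantum magic games}, arXiv:1209.3819.

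\bibitem[Cia]{Cia} L.~Ciardo,
{\it Linear equations mod $n$ are pseudo-telepathic}, arXiv:2609.14632.

\bibitem[CLS]{CLS} R.~Cleve, L.~Liu and W.~Slofstra,
{\it Perfect commuting-operator strategies for linear system games},
J. Math. Phys. {\bf 58} (2017), 012202.

\bibitem[CM]{CM} R.~Cleve and R.~Mittal,
{\it Characterization of binary constraint system games}, ICALP 2014.

\bibitem[DDZ]{DDZ} J.~van Dobben de Bruyn, R.~van Dobben de Bruyn and P.~Zeman,
{\it Mermin--Peres magic rectangles modulo odd primes}, arXiv:2609.20746.

\bibitem[EGS1]{EGS1} P.~Engel, O.~de Gaay Fortman and S.~Schreieder,
{\it Matroids and the integral Hodge conjecture for abelian varieties},
arXiv:2507.15704.

\bibitem[EGS2]{EGS2} P.~Engel, O.~de Gaay Fortman and S.~Schreieder,
{\it Optimality of the Prym--Tyurin construction for $\mathcal A_6$},
arXiv preprint, December 2025.

\bibitem[ES]{ES} P.~Engel and S.~Schreieder,
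{\it On the degree of subvarieties on abelian varieties}, arXiv:2606.31894.

\bibitem[Fre]{Fre} M.~Frembs,
{\it A complete classification of the existence of finite-dimensional quantum
solutions to inconsistent linear constraint systems}, arXiv:2609.16490.

\bibitem[FOC]{FOC} M.~Frembs, C.~Okay and H.~Y.~Chung,
{\it No quantum solutions to linear constraint systems from monomial
measurement-based quantum computation in odd prime dimension}, arXiv:2601.11367.

\bibitem[GHW]{GHW} H.~Glover, J.~Huneke and C.~S.~Wang,
{\it 103 graphs that are irreducible for the projective plane},
J. Combin. Theory Ser. B {\bf 27} (1979), 332--370.

\bibitem[Khu]{Khu} E.~I.~Khukhro,
{\it $p$-Automorphisms of finite $p$-groups}, Cambridge University Press, 1998.

\bibitem[Laz]{Laz} M.~Lazard,
{\it Sur les groupes nilpotents et les anneaux de Lie},
Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954), 101--190.

\bibitem[Mer]{Mer} N.~D.~Mermin,
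{\it Simple unified form for the major no-hidden-variables theorems},
Phys. Rev. Lett. {\bf 65} (1990), 3373--3376.

\bibitem[PRSS]{PRSS} C.~Paddock, V.~Russo, T.~Silverthorne and W.~Slofstra,
{\it Arkhipov's theorem, graph minors, and linear system nonlocal games},
arXiv:2205.04645.

\bibitem[Per]{Per} A.~Peres,
{\it Incompatible results of quantum measurements},
Phys. Lett. A {\bf 151} (1990), 107--108.

\bibitem[QW]{QW} H.~Qassim and J.~J.~Wallman,
{\it Classical vs.\ quantum satisfiability in linear constraint systems modulo an
integer}, arXiv:1911.11171.

\bibitem[Sid]{Sid} S.~Sidki,
{\it On weak permutability between groups}, J. Algebra {\bf 63} (1980), 186--225.

\bibitem[SZ]{SZ} W.~Slofstra and L.-M.~Zhang,
{\it Operator solutions of linear systems and small cancellation}, arXiv:2412.10305.

\end{thebibliography}

\end{document}
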